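\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\ImH}{\mathrm{Im}\,\mathbb{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Constant quaternionic K\"ahler angle]{Real subspaces of constant quaternionic K\"ahler angle and related hypersurfaces}
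\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize
We classify the real subspaces of $\Hq^n$ of constant quaternionic K\"ahler angle, without any homogeneity assumption. The main step is a rigidity theorem valid in every Clifford module. As an application, we determine which of the isoparametric tubes of D\'iaz-Ramos and Dom\'inguez-V\'azquez in the quaternionic hyperbolic spaces have constant principal curvatures.}
\end{quote}

\section*{Introduction}

A unit vector $v$ of a real subspace $V\subseteq\Hq^n$ determines three angles, namely the principal angles of the three-dimensional space $v\,\ImH$ with respect to $V$. They form the \emph{quaternionic K\"ahler angle} of $V$ at $v$, introduced by Berndt and Br\"uck \cite{BB}. In this paper we solve the problem of classifying the subspaces for which this triple does not depend on $v$.

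The problem comes from hypersurface geometry. Berndt and Tamaru \cite{BT} pointed out that a complete classification was missing, and conjectured a list. D\'iaz-Ramos and Dom\'inguez-V\'azquez \cite{DD} found examples outside that list. They also attached to every $V$ a family of isoparametric hypersurfaces of the quaternionic hyperbolic space, and proved that its principal curvatures are constant exactly when the angle of $V$ is constant.

The closest earlier result is due to D\'iaz-Ramos, Dom\'inguez-V\'azquez and Rodr\'iguez-V\'azquez \cite{DDR}. They classified the \emph{protohomogeneous} subspaces, that is, those whose stabilizer in $\Sp(n)\Sp(1)$ is transitive on their unit sphere, and they dealt with the dimensions not divisible by four. They also showed that certain sums of four-dimensional subspaces have constant angle without being protohomogeneous. To our knowledge, it remained open whether there are further examples in the dimensions $8,12,16,\ldots$

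We prove that there are none, and we list all the congruence classes in all dimensions (Theorem \ref{thm:class}). The subspaces on the list are not new; the new statement is that the list is complete. It follows that constant angle is equivalent to protohomogeneity in $\Hq^n$ if and only if $n\leq6$ (Corollary \ref{cor:proto}).

The difficulty is that the three angles are given by the eigenvalues of a quadratic form on $\ImH$, whose eigenvectors may vary with $v$. We show that they do not vary if $\dim V\neq3$, and the argument applies to any module over a Clifford algebra with $m$ generators. If $m\leq2^j<\dim V$ for some integer $j$, then a subspace $V$ of constant generalized K\"ahler angle carries a Clifford structure of its own (Theorem \ref{thm:rigid}). This bound on $\dim V$ is optimal for $m=4,6,7,8$. For $m\leq4$ we find all the exceptions (Corollary \ref{cor:four}). The consequences for hypersurfaces of Damek--Ricci spaces are given in Section \ref{section:hyp}.

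The rigidity comes from a result on quadratic families of symmetric operators with constant spectrum (Theorem \ref{thm:iso}). Its proof extracts a nonsingular bilinear map from any nonconstant family and then applies Hopf's theorem \cite{Ho}. This is modelled on the theory of quadratic maps between spheres, due to Wood \cite{Wo}, Lam \cite{La} and Yiu \cite{Yi}.

\section{Generalized K\"ahler angles} \label{section:angles}

Unless quaternionic scalars are mentioned, vector spaces are real, finite dimensional and Euclidean. The adjoint of a linear map $\alpha$ is denoted by $\alpha^T$.

A \emph{Clifford module} consists of two vector spaces $\z$ and $\vv$, and a linear map $J:\z\to\so(\vv)$ with $J_x^2=-|x|^2\,\Id$ for all $x\in\z$. Let $V\subseteq\vv$ be a nonzero subspace. Throughout, we write
\[ m=\dim\z\,,\qquad k=\dim V\,. \]
Composing $J_x|_V$ with the orthogonal projection onto $V$ gives $P_x\in\so(V)$. For $v\in V$, define a symmetric operator $G(v)$ on $\z$ by
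\begin{equation} \label{e:G}
\ip{G(v)x}{y}=\ip{P_xv}{P_yv}\,.
\end{equation}
If $|v|=1$, its eigenvalues can be written as $c_1^2,\ldots,c_m^2$, where $1\geq c_1\geq\dots\geq c_m\geq0$.

\begin{defn}
1) The \emph{generalized K\"ahler angle} of $V$ at the unit vector $v$ is the $m$-tuple $(\arccos c_1,\ldots,\arccos c_m)$; see \cite{DD}. We say that $V$ has \emph{constant angle} if it does not depend on $v$.

2) We say that $V$ is \emph{of Clifford type} if the operator $G(v)$ itself does not depend on the unit vector $v$.
\end{defn}

A subspace of Clifford type has constant angle. The name is explained by the following fact.

\begin{prop} \label{prop:cliff}
$V$ is of Clifford type if and only if there are an orthonormal basis $(e_i)$ of $\z$ and numbers $c_1\geq\dots\geq c_m\geq0$ such that the operators $P_i=P_{e_i}$ satisfy
\begin{equation} \label{e:cliff}
P_iP_j+P_jP_i=-2c_i^2\,\delta_{ij}\,\Id\,.
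\end{equation}
\end{prop}
\begin{proof}
For any orthonormal basis, $P_iP_j+P_jP_i$ is symmetric and
\[ \ip{(P_iP_j+P_jP_i)v}{v}=-2\ip{G(v)e_i}{e_j}\,. \]
Hence \eqref{e:cliff} holds if and only if $G(v)e_i=c_i^2e_i$ for all $i$ and all unit vectors $v$.
\end{proof}

Up to scale, the operators $P_x$ are arbitrary.

\begin{prop} \label{prop:real}
Let $Q:\z\to\so(V)$ be linear. For all small $\varepsilon>0$, there is an isometric embedding of $V$ into a Clifford module over $\z$ such that $P=\varepsilon Q$.
\end{prop}
\begin{proof}
Let $\mathrm{Cl}$ be the Clifford algebra of $\z$, with $x^2=-|x|^2$. Let $a\mapsto\bar a$ be its anti-automorphism with $\bar x=-x$ on $\z$. Denote by $a_0\in\R$ and $a_1\in\z$ the components of $a$ of degrees zero and one. On $\mathrm{Cl}\otimes V$ put
\[ \ip{a\otimes v}{b\otimes w}=(\bar ab)_0\,\ip{v}{w}+\varepsilon\,\ip{v}{Q_{(\bar ab)_1}w}\,. \]
This form is symmetric, because $(\bar ba)_1=-(\bar ab)_1$ and each $Q_x$ is skew. It is positive definite for $\varepsilon=0$, and so for small $\varepsilon$. Left multiplication $J_x$ by $x\in\z$ is skew with respect to it. Finally, $v\mapsto1\otimes v$ is isometric and $\ip{1\otimes v}{J_x(1\otimes w)}=\varepsilon\ip{v}{Q_xw}$.
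\end{proof}

Thus, each of the following maps $Q$ gives subspaces of constant angle which are not of Clifford type. We compute $G$ with $Q$ in place of $P$.

\begin{exm} \label{exm:noncliff}
1) Let $\z=V=\R^3$ or $\R^7$, and let $Q_xv=x\times v$ be the cross product. For $|v|=1$, the operator $G(v)$ is the orthogonal projection onto $v^\perp$.

2) Let $\mathbb{K}=\C$ or $\Hq$, let $d=\dim_\R\mathbb{K}$, and let $V=\mathbb{K}^2$. The traceless Hermitian $2\times2$ matrices over $\mathbb{K}$ have a basis $\gamma_1,\ldots,\gamma_{d+1}$ of anticommuting involutions. The map $\eta(v)=(\ip{\gamma_iv}{v})_i$ is the Hopf map $S^{2d-1}\to S^d$. Let $K$ be right multiplication by a unit imaginary element of $\mathbb{K}$. Put $Q_i=\gamma_iK$ for $i\leq d+1$, and $Q_{d+2}=K$. For $|v|=1$ we have
\[ G(v)=\begin{pmatrix}\Id&\eta(v)\\ \eta(v)^T&1\end{pmatrix}, \]
with eigenvalues $2,1,\ldots,1,0$. Here $(m,k)=(4,4)$ or $(6,8)$. By adding zero operators, we also obtain $(m,k)=(7,8)$ and $(8,8)$.
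\end{exm}

\section{The structure of the subspaces of constant angle} \label{section:structure}

\begin{thm} \label{thm:rigid}
Let $V$ be a subspace of a Clifford module. Suppose that $m\leq2^j<k$ for some integer $j\geq0$. Then the following assertions are equivalent:

{\rm (i)} $V$ has constant angle.

{\rm (ii)} $V$ is of Clifford type.
\end{thm}
\begin{proof}
The map $G$ of \eqref{e:G} is quadratic in $v$, and (i) says that it is isospectral. So (i) implies (ii) by Theorem \ref{thm:iso} in the Appendix. The converse is clear.
\end{proof}

Example \ref{exm:noncliff}(2) shows that $k=2^j$ cannot be allowed when $m=4,6,7,8$. Next, we treat the small values of $k$, for arbitrary $m$.

\begin{prop} \label{prop:small}
{\rm (i)} If $k\leq2$ then $V$ is of Clifford type.

{\rm (ii)} Let $k=3$, orient $V$, and write $P_xv=\alpha(x)\times v$, with $\alpha:\z\to V$ linear. Then $V$ has constant angle if and only if $\alpha\alpha^T$ is scalar.

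{\rm (iii)} Let $k=4$, identify $V$ isometrically with $\Hq$, and write
\[ P_xv=\alpha(x)v+v\beta(x)\,, \]
with $\alpha,\beta:\z\to\ImH$ linear. Then $V$ has constant angle if and only if $\beta\alpha^T=0$ and at least one of $\alpha\alpha^T$, $\beta\beta^T$ is scalar. In this case, either $V$ is of Clifford type or $m\geq4$.
\end{prop}
\begin{proof}
(i) If $k=1$ then $P=0$. If $k=2$ then $P_x=\ell(x)K$, where $\ell$ is a linear form and $K$ is an orthogonal complex structure. Hence $G(v)=\ell\otimes\ell$ for $|v|=1$.

(ii) For $|v|=1$ we have $G(v)=\alpha^T\pi_v\,\alpha$, where $\pi_v$ is the orthogonal projection onto $v^\perp$. So $\tr G(v)=\tr(\alpha\alpha^T)-|\alpha^Tv|^2$, which is constant only if $\alpha\alpha^T$ is scalar. Conversely, suppose that $\alpha\alpha^T=c^2\,\Id$. The nonzero eigenvalues of $G(v)$ are those of $\pi_v\alpha\alpha^T\pi_v=c^2\pi_v$, and these do not depend on $v$.

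(iii) For $|v|=1$, let $\rho(y)=vy\bar v$. As $v$ varies, $\rho$ runs through $\SO(3)$. Since $P_xv=\bigl((\alpha+\rho\beta)x\bigr)v$, we have
\[ G(v)=(\alpha+\rho\beta)^T(\alpha+\rho\beta)\,. \]
This operator has the same nonzero eigenvalues as $F(\rho)=(\alpha+\rho\beta)(\alpha+\rho\beta)^T$.

Suppose that the angle is constant. Then $\tr F(\rho)$ is constant, and hence so is $\tr(\rho\beta\alpha^T)$. The rotations have mean value zero and span all the $3\times3$ matrices. Therefore $\beta\alpha^T=0$, and
\begin{equation} \label{e:F}
F(\rho)=\alpha\alpha^T+\rho\,\beta\beta^T\rho^T.
\end{equation}
As $\tr F(\rho)^2$ is constant, so is $\tr(\alpha\alpha^T\rho\,\beta\beta^T\rho^T)$. Let $a_1\geq a_2\geq a_3$ and $b_1\geq b_2\geq b_3$ be the eigenvalues of $\alpha\alpha^T$ and $\beta\beta^T$. For suitable rotations, this trace takes the values $a_1b_1+a_2b_2+a_3b_3$ and $a_1b_3+a_2b_2+a_3b_1$. Their difference is $(a_1-a_3)(b_1-b_3)$, so one of the two operators is scalar.

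Conversely, the stated conditions give \eqref{e:F}, and they make its spectrum independent of $\rho$.

Finally, if $\alpha=0$ or $\beta=0$ then $G$ is constant on the unit sphere. Otherwise, one of $\alpha^T$, $\beta^T$ has rank three and the other is nonzero. Their images are orthogonal, so $m\geq4$.
\end{proof}

\begin{cor} \label{cor:four}
If $m\leq4$, the subspaces of constant angle are those of Clifford type and those described in Proposition \ref{prop:small}{\rm (ii)} and {\rm (iii)}.

If $m=3$, a subspace of constant angle is either of Clifford type, or it is isometric to $\z=\R^3$ in such a way that $P_xv=s\,x\times v$, for some real $s\neq0$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:rigid}, with $j=2$, if $k\geq5$, and Proposition \ref{prop:small} if $k\leq4$. If $m=k=3$ and $\alpha\neq0$, then $\alpha$ is a nonzero multiple of an isometry, which we use to identify $V$ with $\z$. The sign of $s$ accounts for the orientations.
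\end{proof}

\begin{rem}
The operator $w\mapsto\sum_i\ip{w}{P_iv}P_iv$ has the same nonzero eigenvalues as $G(v)$. It is the Jacobi operator of an algebraic curvature tensor on $V$, and constancy of the angle is the Osserman condition for this tensor. Such tensors were studied by Nikolayevsky \cite{Ni}. We do not use his results: the tensor does not determine the operators $P_i$, which are what the classification requires.
\end{rem}

\section{The classification in quaternionic vector spaces} \label{section:class}

We regard $\Hq^n$ as a right vector space, with Hermitian form $h(v,w)=\sum_r\bar v_rw_r$ and inner product $\mathrm{Re}\,h$. It is a Clifford module over $\z=\ImH$, with $J_xv=vx$, and the generalized K\"ahler angle is the quaternionic K\"ahler angle of \cite{BB}. From now on, $(e_1,e_2,e_3)$ is the standard basis of $\ImH$, so that $e_1e_2=e_3$.

Two real subspaces are \emph{congruent} if one is mapped onto the other by $\Sp(n)\Sp(1)$, acting by $v\mapsto Av\bar u$. Given $P:\ImH\to\so(V)$ and an orthonormal basis of $V$, we form the Hermitian quaternionic matrix
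\[ \Gamma=\Id-e_1P_1-e_2P_2-e_3P_3\,. \]
Ranks and multiplicities of such matrices are counted over $\Hq$.

\begin{prop} \label{prop:gram}
{\rm (i)} The pair $(V,P)$ is induced by an isometric embedding of $V$ into $\Hq^n$ if and only if $\Gamma\geq0$ and $\rank\Gamma\leq n$. The embedding is unique up to $\Sp(n)$.

{\rm (ii)} An isometry $g:V\to V'$ between real subspaces of $\Hq^n$ extends to an element of $\Sp(n)\Sp(1)$ if and only if there is $\rho\in\SO(3)$ such that $gP_x=P'_{\rho x}\,g$ for all $x\in\ImH$.
\end{prop}
\begin{proof}
For $v,w\in V\subseteq\Hq^n$ we have
\[ h(v,w)=\ip{v}{w}+\sum_ie_i\ip{ve_i}{w}=\ip{v}{w}-\sum_ie_i\ip{v}{P_iw}\,. \]
Thus $\Gamma$ is the Gram matrix, with respect to $h$, of the chosen basis of $V$. A Hermitian matrix is the Gram matrix of a system of vectors of $\Hq^n$ exactly when it is positive semidefinite of rank at most $n$, and then the system is unique up to $\Sp(n)$. This proves (i).

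The map $v\mapsto v\bar u$ intertwines $J_x$ with $J_{ux\bar u}$, and every rotation of $\ImH$ has the form $x\mapsto ux\bar u$. Together with (i), this proves (ii).
\end{proof}

We now describe the building blocks. They all appear in \cite{DDR}; we compute their Gram matrices to keep the proof self-contained. In each case, $r$ denotes the rank of $\Gamma$. To find multiplicities, we use that the real part of the trace of $e_iP_i$ is zero.

\begin{exm} \label{exm:blocks}
1) Let $T$ be a line, with $P=0$. Then $r=1$.

2) For $c>0$, let $C(c)=\R^2$, with $P_1=cK$ and $P_2=P_3=0$, where $K$ is the rotation by a right angle. The eigenvalues of $\Gamma$ are $1\pm c$. So $\Gamma\geq0$ if and only if $c\leq1$. We have $r=2$ if $c<1$, and $r=1$ if $c=1$.

3) For $s\neq0$, let $Y(s)=\ImH$, with $P_i=sL_i$, where $L_iv=e_i\times v$. We have $\sum_iL_i^2=-2\,\Id$ and $[L_1,L_2]=L_3$, cyclically. Hence $M=\sum_ie_iL_i$ satisfies $M^2=M+2\,\Id$, and its eigenvalues are $2,-1,-1$. The eigenvalues of $\Gamma$ are therefore $1-2s$, $1+s$, $1+s$. So $\Gamma\geq0$ if and only if $-1\leq s\leq\frac12$. We have $r=1$ if $s=-1$, $r=2$ if $s=\frac12$, and $r=3$ otherwise.

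4) Let $c=(c_1,c_2,c_3)$, with $c_1\geq c_2\geq c_3\geq0$ and $c_2>0$. Let $R_i$ be right multiplication by $e_i$ on $\Hq$, and note that $R_1R_2R_3=\Id$. Define $V_\pm(c)=\Hq$, with $P_i=\pm c_iR_i$. The matrices $e_iR_i$ are commuting Hermitian involutions with product $-\Id$. Each of the four possible triples of joint eigenvalues occurs once. So the eigenvalues of $\Gamma$ are
\[ 1\pm(c_1+c_2+c_3),\quad 1\pm(c_1-c_2-c_3),\quad 1\pm(c_2-c_1-c_3),\quad 1\pm(c_3-c_1-c_2)\,. \]
For $V_+(c)$, we have $\Gamma\geq0$ if and only if $c_1+c_2-c_3\leq1$. The rank is
\[ r_+(c)=\begin{cases}
4&\text{if } c_1+c_2-c_3<1,\\
3&\text{if } c_1+c_2-c_3=1 \text{ and } c_1<1,\\
2&\text{if } c_1=1>c_2=c_3,\\
1&\text{if } c_1=c_2=c_3=1.
\end{cases} \]
For $V_-(c)$, we have $\Gamma\geq0$ if and only if $c_1+c_2+c_3\leq1$. The rank $r_-(c)$ is $4$ if the inequality is strict, and $3$ otherwise.
\end{exm}

A direct sum of blocks is endowed with the direct sum of the operators $P_i$. Its matrix $\Gamma$ is block diagonal. Geometrically, the summands are placed in mutually orthogonal quaternionic subspaces.

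\begin{thm} \label{thm:class}
A nonzero real subspace of $\Hq^n$ has constant quaternionic K\"ahler angle if and only if it is congruent to one of the following:

{\rm (i)} $kT$, where $1\leq k\leq n$.

{\rm (ii)} $l\,C(c)$, where $l\geq1$, and either $0<c<1$ and $2l\leq n$, or $c=1$ and $l\leq n$.

{\rm (iii)} $Y(s)$, where $-1\leq s\leq\frac12$, $s\neq0$, and the rank given in Example \ref{exm:blocks}{\rm (3)} is at most $n$.

{\rm (iv)} $p\,V_+(c)\oplus q\,V_-(c)$, where $p,q\geq0$, $p+q\geq1$, and
\begin{itemize}
\item $c_1\geq c_2\geq c_3\geq0$, $c_2>0$ and $c_1+c_2-c_3\leq1$;
\item $q=0$, unless $c_3>0$ and $c_1+c_2+c_3\leq1$;
\item $p\,r_+(c)+q\,r_-(c)\leq n$, the second term being omitted if $q=0$.
\end{itemize}

The cosines of the angles are $(0,0,0)$, $(c,0,0)$, $(|s|,|s|,0)$ and $(c_1,c_2,c_3)$, respectively. No two subspaces on this list are congruent.
\end{thm}
\begin{proof}
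By Proposition \ref{prop:gram}(i) and Example \ref{exm:blocks}, the listed subspaces exist in $\Hq^n$. Those in (i), (ii) and (iv) satisfy \eqref{e:cliff}, and those in (iii) have constant angle by Proposition \ref{prop:small}(ii).

Conversely, let $V$ have constant angle. If $V$ is not of Clifford type, then Corollary \ref{cor:four} and Proposition \ref{prop:gram} show that it is congruent to some $Y(s)$, as in (iii).

Suppose that $V$ is of Clifford type. The basis of Proposition \ref{prop:cliff} can be chosen positively oriented. So, after applying an element of $\Sp(1)$, we may assume that \eqref{e:cliff} holds for the standard basis. In particular, $P_i=0$ whenever $c_i=0$.

If $c_1=0$ then $V=kT$. If $c_1>0=c_2$ then $P_1/c_1$ is an orthogonal complex structure, and so $V=l\,C(c_1)$.

Now let $c_2>0$. Put $K_i=P_i/c_i$ whenever $c_i>0$, and put $K_3=-K_1K_2$ if $c_3=0$. Then $K_1,K_2,K_3$ are anticommuting orthogonal complex structures. The operator
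\[ \omega=K_1K_2K_3 \]
is a symmetric involution which commutes with them, and $\omega=\Id$ if $c_3=0$. Let $v$ be a unit vector with $\omega v=\pm v$. Then $v,K_1v,K_2v,K_3v$ is an orthonormal basis of an invariant subspace, which is isometric to $\Hq$ with $K_i=\pm R_i$. Passing to orthogonal complements, we obtain
\[ V=p\,V_+(c)\oplus q\,V_-(c)\,, \]
where $4p$ and $4q$ are the dimensions of the eigenspaces of $\omega$.

In all these cases, the inequalities in the statement are the conditions $\Gamma\geq0$ and $\rank\Gamma\leq n$.

It remains to prove uniqueness. As the $P_x$ are skew, $\tr(P_xP_yP_z)$ is alternating in $x,y,z$. By Proposition \ref{prop:gram}(ii), the number $\tau=\tr(P_1P_2P_3)$ is therefore a congruence invariant. It equals $-s^3$ in case (iii), and $4(p-q)c_1c_2c_3$ in case (iv). The dimension, the angles and $\tau$ thus determine the case and its parameters.
\end{proof}

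\begin{cor} \label{cor:proto}
The subspaces of constant angle which are not protohomogeneous are, up to congruence, exactly the subspaces
\[ p\,V_+(c)\oplus q\,V_-(c)\,,\qquad p,q\geq1\,,\quad c_1\geq c_2\geq c_3>0\,,\quad c_1+c_2+c_3\leq1\,. \]
For given $p$ and $q$, all these triples $c$ occur in $\Hq^n$ if $n\geq4p+4q$. Only those with $c_1+c_2+c_3=1$ occur if $4p+3q\leq n<4p+4q$, and none occurs if $n<4p+3q$.

In particular, constant angle is equivalent to protohomogeneity in $\Hq^n$ if and only if $n\leq6$.
\end{cor}
\begin{proof}
Proposition \ref{prop:gram}(ii) describes the image in $\mathrm{O}(V)$ of the stabilizer of $V$. It contains $\mathrm{O}(k)$ in case (i), $\mathrm{U}(l)$ in case (ii), and $\SO(3)$ in case (iii). In case (iv), with $pq=0$, it contains the commutant $\Sp(p+q)$ of the $K_i$. Each of these groups is transitive on the unit sphere.

Let $pq>0$. The operator
\[ \sum_{\sigma\in S_3}\mathrm{sgn}(\sigma)P_{\sigma(1)}P_{\sigma(2)}P_{\sigma(3)}=6c_1c_2c_3\,\omega \]
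does not change under a rotation of the basis of $\ImH$. Hence the stabilizer preserves the two nonzero eigenspaces of $\omega$, and it is not transitive.

Moreover, $c_1+c_2-c_3<1$ in this case, so $r_+(c)=4$. The conditions on $n$ follow, and the least value of $4p+3q$ is $7$. Finally, a protohomogeneous subspace has constant angle, because congruences preserve the angle.
\end{proof}

\section{Isoparametric hypersurfaces with constant principal curvatures} \label{section:hyp}

A Clifford module defines a Damek--Ricci space. This is a solvable Lie group with a left-invariant metric, and its Lie algebra is $\mathfrak{a}\oplus\vv\oplus\z$, where $\dim\mathfrak{a}=1$. For $\vv=\Hq^n$ and $\z=\ImH$, it is the quaternionic hyperbolic space $\Hq H^{n+1}$.

For a nonzero subspace $V\subseteq\vv$, let $S_V$ be the connected subgroup with Lie algebra $\mathfrak{a}\oplus V^\perp\oplus\z$. It has codimension $k=\dim V$. We use the following two known results.

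\begin{itemize}
\item[(a)] The tubes around $S_V$ are isoparametric hypersurfaces. They have constant principal curvatures if and only if $V$ has constant angle \cite{DD}.
\item[(b)] In $\Hq H^{n+1}$, these tubes are homogeneous if and only if $V$ is protohomogeneous (\cite{BB}, \cite{DDR}).
\end{itemize}

\begin{cor}
In any Damek--Ricci space, suppose that $m\leq2^j<k$ for some $j$, or that $m\leq3$ and $k\neq3$. Then the tubes around $S_V$ have constant principal curvatures if and only if \eqref{e:cliff} holds for some orthonormal basis of $\z$.
\end{cor}
\begin{proof}
Combine (a) with Proposition \ref{prop:cliff}, Theorem \ref{thm:rigid} and Proposition \ref{prop:small}.
\end{proof}

\begin{cor}
In $\Hq H^{n+1}$, the tubes around $S_V$ have constant principal curvatures if and only if $V$ is congruent to a subspace listed in Theorem \ref{thm:class}. Among them, the inhomogeneous ones are exactly those given by Corollary \ref{cor:proto}.

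In particular, if $n+1\leq7$, every such tube with constant principal curvatures is homogeneous. Thus the bound $n+1\geq8$, under which inhomogeneous examples were constructed in \cite{DDR}, is optimal for this family.
\end{cor}
\begin{proof}
Combine (a) and (b) with Theorem \ref{thm:class} and Corollary \ref{cor:proto}.
\end{proof}

\begin{rem}
These corollaries concern the tubes around the subgroups $S_V$. We do not claim a classification of all the isoparametric hypersurfaces of $\Hq H^{n+1}$.
\end{rem}

\appendix

\section{A rigidity result}

Let $V$ and $Z$ be Euclidean spaces, of dimensions $k$ and $m$. Let $G$ be a homogeneous quadratic map from $V$ to the symmetric operators on $Z$. We call $G$ \emph{isospectral} if the eigenvalues of $G(v)$, with their multiplicities, are the same for all unit vectors $v$.

Recall that a bilinear map $B$ is \emph{nonsingular} if $B(v,w)\neq0$ whenever $v\neq0$ and $w\neq0$.

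\begin{lem} \label{lem:bilinear}
Let $G$ be isospectral, and not constant on the unit sphere. Then there are integers $a,b\geq1$, with $a+b=k$, and a nonsingular bilinear map $\R^a\times\R^b\to\R^{m-1}$.
\end{lem}
\begin{proof}
We use induction on $m$. Let $\lambda$ be the greatest eigenvalue of $G$ on the unit sphere, and put
\[ N(v)=\lambda|v|^2\,\Id-G(v)\,. \]
Then $N(v)$ is positive semidefinite, and its rank is the same for all $v\neq0$. Write $N(v,w)$ for the polarization of $N$.

Suppose first that $\ker N(v)$ does not depend on $v\neq0$. Its orthogonal complement is invariant under every $G(v)$. The restriction of $G$ to this complement is isospectral and not constant on the unit sphere, so the inductive hypothesis applies. This case cannot occur for $m=1$.

Otherwise, there is $x\in Z$ which lies in $\ker N(v)$ for some, but not all, nonzero $v$. The quadratic form $f(v)=\ip{N(v)x}{x}$ is positive semidefinite. Its zero set is therefore a linear subspace $L$, equal to its radical. Since $N(v)\geq0$, we have
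\[ L=\{v\in V\mid N(v)x=0\}\,, \]
and so $0\neq L\neq V$. Define
\[ B:L\times L^\perp\to Z\,,\qquad B(v,w)=N(v,w)x\,. \]
As $L$ is the radical of $f$, we have $\ip{B(v,w)}{x}=0$. Thus $B$ takes its values in $x^\perp$, which has dimension $m-1$.

To see that $B$ is nonsingular, let $v\in L$ and $w\in L^\perp$ be nonzero, and suppose that $B(v,w)=0$. The operators $N(v+tw)$, for $t\in\R$, have constant rank. Hence there is a continuous curve $x(t)\in\ker N(v+tw)$ with $x(0)=x$. As $N(v)x=0$ and $N(v,w)x=0$, we obtain
\[ 0=\ip{N(v+tw)x(t)}{x}=\ip{x(t)}{N(v+tw)x}=t^2\,\ip{x(t)}{N(w)x}\,. \]
Dividing by $t^2$ and letting $t\to0$ gives $f(w)=0$. So $w\in L$, a contradiction.
\end{proof}

\begin{thm} \label{thm:iso}
Let $G$ be isospectral. If $m\leq2^j<k$ for some integer $j\geq0$, then $G$ is constant on the unit sphere.
\end{thm}
\begin{proof}
Suppose not, and take the map given by Lemma \ref{lem:bilinear}. We follow Hopf's argument \cite{Ho}. The bilinear map induces a continuous map
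\[ \R P^{a-1}\times\R P^{b-1}\to\R P^{m-2}, \]
which pulls the tautological line bundle back to the tensor product of the two tautological line bundles. Taking first Stiefel--Whitney classes, we get
\[ (s+t)^{m-1}=0\quad\text{in}\quad\mathbb{F}_2[s,t]/(s^a,t^b)\,. \]
Since $m\leq2^j$, it follows that
\[ 0=(s+t)^{2^j-1}=\sum_{i=0}^{2^j-1}s^i\,t^{2^j-1-i}\,. \]
However, $(a-1)+(b-1)=k-2\geq2^j-1$. So at least one of these distinct monomials has degree less than $a$ in $s$ and less than $b$ in $t$. The sum is therefore nonzero, a contradiction.
\end{proof}

\end{document}
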